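\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\cont}{Cont}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inter}{int}
\newcommand{\R}{\mathbb R}
\newcommand{\as}{\alpha_{st}}
\newcommand{\con}{\cont_c(M,\alpha)_0}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dff}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{section}

\title{Commutators of contactomorphisms without rolling-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The compactly supported identity component of the contactomorphism group is perfect, and it is simple if the manifold is connected. This is a theorem of Rybicki, whose proof rests on a contact version of Mather's rolling-up construction. We give a short proof in which nothing is rolled up. A small contactomorphism is cut into pieces and the pieces are enlarged, which contracts its derivatives of high order. Its derivatives of low order are then made small by a few explicit commutators of flows. The Schauder--Tychonoff theorem completes the argument.
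\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a smooth paracompact manifold of dimension $m=2n+1$ with a contact form $\alpha$, so that $\alpha\wedge(d\alpha)^n$ has no zeros. A $C^\infty$ diffeomorphism $f$ of $M$ is a contactomorphism if it preserves $\ker\alpha$. In that case $f^*\alpha=\lambda_f\alpha$ for a function $\lambda_f$, the conformal factor. We write $\con$ for the identity component of the group of compactly supported contactomorphisms. Its elements are the time-one maps of smooth contact isotopies which start at the identity and are supported in a compact set. Our purpose is to give a short proof of the following theorem of Rybicki \cite{Ry}.

\begin{thm}\label{main}
Every element of $\con$ is a product of commutators of elements of $\con$. In other words, this group is perfect.
\end{thm}

By a well-known argument, going back to Epstein \cite{E1}, one then obtains

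\begin{cor}\label{simple}
For connected $M$ the group $\con$ is simple.
\end{cor}

There are two classical approaches to results of this kind. The first starts from Herman's theorem on the torus \cite{He}. It was used by Thurston \cite{Th} for diffeomorphisms and by Banyaga \cite{B1} for symplectomorphisms, and it also underlies the short proofs for diffeomorphisms in \cite{HRT} and \cite{Mn}. The second is due to Mather \cite{Ma}, and was carried out for $C^\infty$ diffeomorphisms by Epstein \cite{E2}. There one enlarges a diffeomorphism by a homothety, which decreases its high derivatives. One then brings the support back to its former size by \emph{rolling-up} operators, and applies a fixed point theorem.

The proof in \cite{Ry} takes the second route, and rolling-up is its hard part. It needs a chain of $n+1$ contact cylinders, equivariant charts on them, auxiliary operators passing between them, and a separate argument to dispose of a remainder on the last cylinder. Oh \cite{Oh} refined this scheme and extended it to finite regularity. Low regularity had been treated by Tsuboi \cite{Ts}. We know of no proof of Theorem \ref{main} outside this scheme.

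One would prefer just to cut a contactomorphism into small pieces, enlarge each piece and multiply the results. The trouble is that the derivatives of the cut-off functions outweigh the gain from enlarging. However, they occur only in terms of lower order. For large $r$ the resulting operator $T$ satisfies, near zero, an inequality of the type
\[
\|Tu\|_{C^r}\le \tfrac12\|u\|_{C^r}+C\|u\|_{C^{r-1}}
\]
(Section \ref{s:enlarge}). By interpolation the last term is harmless if the $C^0$ norm of $u$ is much smaller than its $C^r$ norm. We arrange this by dividing by a product of commutators which agrees, to first order, with a mollification of the given map (Section \ref{s:correct}). Such a product exists because the Lie algebra of contact vector fields is perfect. Taking brackets loses derivatives, but this does no harm, as it is only done to mollified functions. This correction replaces the whole of the rolling-up construction, and it is the step that we believe to be new.

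The other ideas are borrowed. Combining fragmentation, homotheties and a fixed point theorem is Mather's idea, and the inductive choice of bounds for the higher derivatives is Epstein's. As in \cite{Ry}, we work in a chart of generating functions (cf.\ Lychagin \cite{Ly}), fragment by cutting off these functions, and estimate a contactomorphism together with its conformal factor. The displayed inequality has the shape of the Lasota--Yorke inequality for transfer operators \cite{LY}, and the use of a mollifier against a loss of derivatives is familiar from the Nash--Moser method.

No result of these papers is used in the proof. Apart from calculus and ordinary differential equations, we need only Darboux's theorem, contact Hamiltonians, the interpolation inequality \eqref{interp} and the Schauder--Tychonoff theorem.

\section{Contact vector fields and fragmentation}

The map $X\mapsto\alpha(X)$ is a linear bijection from contact vector fields onto smooth functions \cite[Section 2.3]{Ge}. Its inverse is written $H\mapsto X_H$, and $\supp X_H=\supp H$. Thus contact isotopies are generated by time-dependent functions, their Hamiltonians, and these may be cut off at will.

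For an open set $U\subset M$ we regard $G_U=\cont_c(U,\alpha)_0$ as a subgroup of $\con$. Composition is written as juxtaposition. The next lemma is standard (cf.\ \cite{B2}).

\begin{lem}\label{frag}
Let $f\in\con$ and let an open cover of $M$ be given. There are members $U_1,\dots,U_k$ of the cover and compact sets $K_j\subset U_j$ with the following property: $f$ is a finite product of factors, each of which lies in some $G_{U_j}$ and is supported in $K_j$, and the factors can be taken arbitrarily $C^\infty$-close to the identity.
\end{lem}

\begin{proof}
Let $H_t$, $0\le t\le1$, be a compactly supported Hamiltonian generating $f$. Choose functions $\psi_1,\dots,\psi_k$, compactly supported in members $U_1,\dots,U_k$ of the cover, whose sum is $1$ on the supports of all $H_t$. Let $K_j\subset U_j$ be a compact neighborhood of $\supp\psi_j$. Let $\phi_j$ be the flow of $(\psi_1+\dots+\psi_j)H$ from time $t$ to time $t'$, with $\phi_0=\id$. Then
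\[
\phi_k=(\phi_0^{-1}\phi_1)\cdots(\phi_{k-1}^{-1}\phi_k).
\]
If $t'-t$ is small, the $\phi_j$-trajectory of a point outside $K_j$ misses $\supp\psi_j$, so it is also a $\phi_{j-1}$-trajectory. Hence $\phi_{j-1}^{-1}\phi_j$ is supported in $K_j$, and varying $t'$ shows that it lies in $G_{U_j}$. It tends to the identity as $t'-t\to0$, uniformly in $t$. It remains to divide $[0,1]$ into short intervals.
\end{proof}

From here on we work in $\R^m$, with points $p=(x,y,z)\in\R^n\times\R^n\times\R$ and the form $\as=dz-y\cdot dx$. Subscripts $x,y,z$ denote partial derivatives. We have
\begin{equation}\label{ham}
X_u=(-u_y,\ u_x+yu_z,\ u-y\cdot u_y),
\end{equation}
and the Lie derivative of $\as$ along $X_u$ is $u_z\as$. Consequently
\begin{equation}\label{bracket}
[X_H,X_K]=X_{\{H,K\}},\qquad \{H,K\}=X_HK-H_zK.
\end{equation}

Let $B\subset\R^m$ be the closed unit ball, and put
\[
G=\cont_c(\inter 3B,\as)_0 .
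\]
The class of $f\in G$ in $G/[G,G]$ is denoted by $[f]$. The space of smooth functions supported in a compact set $E$ is denoted by $C^\infty_E$.

To a compactly supported contactomorphism $f$ of $\R^m$ we attach the map
\[
w_f=(f-\id,\ \log\lambda_f):\R^m\to\R^{m+1}.
\]
Since $\lambda_{fg}=(\lambda_f\circ g)\lambda_g$, we have
\begin{equation}\label{cocycle}
w_{fg}=w_g+w_f\circ g,\qquad w_{fg^{-1}}=(w_f-w_g)\circ g^{-1}.
\end{equation}
To a function $u$ we attach its $1$-jet $Ju=(u,u_x,u_y,u_z)$ and the infinitesimal analogue of $w_f$,
\[
Lu=(X_u,\ u_z).
\]

\section{Estimates of derivatives}

Let $\E^d$ be the Fr\'echet space of smooth maps $\R^m\to\R^d$ supported in $2B$. A tuple of such maps is regarded as a single map. We put
\[
|w|_s=\sup_p\|D^sw(p)\|,\qquad \|w\|_s=\max_{0\le k\le s}|w|_k,\qquad \|w\|_{-1}=0,
\]
where $\|D^sw(p)\|$ is the norm of a multilinear map between Euclidean spaces. The Landau--Kolmogorov inequality \cite{Ko}, applied along lines, gives for each $r\ge 1$ a constant $C$ such that
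\begin{equation}\label{interp}
|w|_k\le C\,|w|_0^{1-k/r}\,|w|_r^{k/r},\qquad 0\le k\le r.
\end{equation}

For each operator below we need to follow just one number, the exponential growth rate of the coefficient of the highest derivative.

\begin{dff}
A map $F$ from a subset of $\E^d$ to $\E^{d'}$ \emph{has rate} $\rho>0$ if for every $\theta>\rho$ there are constants $\delta,K>0$ and nondecreasing functions $C_s:[0,\infty)\to[0,\infty)$ with the following property. On the part of its domain where $\|w\|_1\le\delta$, the map $F$ is continuous and
\begin{equation}\label{rate}
|F(w)|_s\le K\theta^s|w|_s+C_s(\|w\|_{s-1})\,\|w\|_{s-1}\qquad\text{for all }s\ge0.
\end{equation}
\end{dff}

Note that $\delta$ and $K$ do not depend on $s$, while nothing is asked about the size of $C_s$. From \eqref{rate} we get nondecreasing functions $C'_s$ with
\begin{equation}\label{crude}
\|F(w)\|_s\le C'_s(\|w\|_s)\,\|w\|_s .
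\end{equation}
In particular, $|F(w)|_0\le K|w|_0$ and $\|F(w)\|_1\le C'_1(\delta)\|w\|_1$.

\begin{lem}\label{calculus}
If $F_1$ and $F_2$ have rates $\rho_1$ and $\rho_2$, then $F_2\circ F_1$ has rate $\rho_1\rho_2$ and $(F_1,F_2)$ has rate $\max(\rho_1,\rho_2)$, whenever these maps are defined. The following operators have rate $1$:
\begin{enumerate}
\item[(a)] $w\mapsto\Psi(\cdot,w(\cdot))$, where $\Psi$ is a fixed smooth map defined near $\R^m\times\{0\}$, with $\Psi(p,0)=0$;
\item[(b)] $(v,w)\mapsto v\circ(\id+w)$;
\item[(c)] $(v,w)\mapsto v\circ(\id+w)^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Given $\theta>\rho_1\rho_2$, write $\theta=\theta_1\theta_2$ with $\theta_i>\rho_i$, and substitute \eqref{rate} and \eqref{crude} for $F_1$ into \eqref{rate} for $F_2$. The claim about $(F_1,F_2)$ is clear, and so is the continuity of the operators (a)--(c).

(a) Only points $p$ of the compact set $2B$ matter. For $s\ge1$ the $s$-th derivative of $\Psi(p,w(p))$ is the sum of $\partial_w\Psi\cdot D^sw$, of $(\partial_p^s\Psi)(p,w)$, and of terms which contain at least one factor $D^jw$ and in which all such factors have $1\le j\le s-1$. Since $(\partial_p^s\Psi)(p,0)=0$, the second summand is $O(|w|_0)$, as is $\Psi(p,w)$ itself. This gives \eqref{rate} with $\theta=1$.

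(b), (c) Given $\theta>1$, choose $\delta\le\frac12$ with $(1-\delta)^{-1}\le\theta$, and let $\|(v,w)\|_1\le\delta$. Then $h=\id+w$ is a diffeomorphism preserving $2B$, and $\|Dh\|,\|(Dh)^{-1}\|\le\theta$. The cases $s=0,1$ follow at once. For $s\ge2$ and any smooth $V$ the chain rule gives
\begin{equation}\label{chain}
D^s(V\circ h)=(D^sV\circ h)(Dh,\dots,Dh)+(DV\circ h)D^sw+Q_s.
\end{equation}
Here $Q_s$ is linear in the derivatives of $V$ of orders less than $s$, and polynomial in the derivatives of $h$ of orders less than $s$. Thus $|Q_s|_0\le C_s(\|w\|_{s-1})\|V\|_{s-1}$ for a nondecreasing function $C_s$. Taking $V=v$ proves (b).

For (c) take $V=v\circ h^{-1}$ and solve \eqref{chain} for $D^sV$. As $|V|_1\le1$, we get
\[
|V|_s\le\theta^s\big(|v|_s+|w|_s+C_s(\|w\|_{s-1})\|V\|_{s-1}\big).
\]
Now \eqref{rate} follows, with $K=2$, by induction on $s$.
\end{proof}

\begin{conv}
Whenever we speak of rates, a function $u\in C^\infty_{2B}$ is represented by $Ju$, and a contactomorphism $f$ supported in $2B$ is represented by $w_f$. We call $u$ or $f$ \emph{small} if $\|Ju\|_1$ or $\|w_f\|_1$ is sufficiently small.
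\end{conv}

With this convention the product and the inverse of contactomorphisms have rate $1$, by \eqref{cocycle}. The map $Ju\mapsto Lu$ and multiplication of $u$ by a fixed smooth function are of type (a), so they have rate $1$ too.

\section{An explicit chart}

For small $u\in C^\infty_{2B}$ consider the maps
\[
a_u(p)=\Big(x,\ \frac{y-u_x}{1+u_z},\ z\Big),\qquad
b_u(p)=(x-u_y,\ y,\ z+u-y\cdot u_y).
\]
They are diffeomorphisms of $\R^m$, equal to the identity off $\supp u$, and
\[
b_u^*\as=(1+u_z)\,dz-(y-u_x)\cdot dx=(1+u_z)\,a_u^*\as .
\]
Therefore
\begin{equation}\label{fu}
f_u=b_ua_u^{-1}
\end{equation}
is a contactomorphism supported in $\supp u$. The isotopy $t\mapsto f_{tu}$ shows that $f_u\in G$.

\begin{prop}\label{chart}
\begin{enumerate}
\item The operator $u\mapsto f_u$ has rate $1$, and for small $u$ we have $|w_{f_u}-Lu|_0\le C\|Ju\|_1^2$, where $C$ is a constant.
\item There is an operator $f\mapsto u_f$ of rate $1$, defined on all small contactomorphisms supported in $2B$, such that $f_{u_f}=f$ and $\supp u_f\subset\supp f$. In particular, all such $f$ lie in $G$.
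\end{enumerate}
\end{prop}

\begin{proof}
(1) We have $w_{f_u}=W\circ a_u^{-1}$, where
\[
W=\big(b_u-a_u,\ \log(1+u_z)\big)
=\Big(-u_y,\ \frac{u_x+yu_z}{1+u_z},\ u-y\cdot u_y,\ \log(1+u_z)\Big).
\]
Both $W$ and $a_u-\id$ arise from $Ju$ by operators of type (a), so the rate is $1$ by Lemma \ref{calculus}. Comparison with \eqref{ham} gives $|W-Lu|_0\le C|Ju|_0^2$. Moreover,
\[
|Lu\circ a_u^{-1}-Lu|_0\le|Lu|_1\,|a_u-\id|_0\le C\|Ju\|_1^2 .
\]

(2) Write $f(p)=(\bar x,\bar y,\bar z)$ and $\lambda=\lambda_f$, and put
\[
k(p)=(x,\bar y,z),\qquad \Sigma=\bar z-z-\bar y\cdot(\bar x-x).
\]
For small $f$ the map $k$ is a diffeomorphism, and we define $u=u_f=\Sigma\circ k^{-1}$. This function vanishes off $\supp f$. The equation $d\bar z-\bar y\cdot d\bar x=\lambda(dz-y\cdot dx)$ yields
\[
d\Sigma=(\bar y-\lambda y)\cdot dx+(x-\bar x)\cdot d\bar y+(\lambda-1)\,dz,
\]
that is,
\[
Ju=(\Sigma,\ \bar y-\lambda y,\ x-\bar x,\ \lambda-1)\circ k^{-1}.
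\]
The expression in parentheses and $k-\id$ arise from $w_f$ by operators of type (a), so the rate is $1$. Substituting this formula into the definitions of $a_u$ and $b_u$, we find $a_uk=\id$ and $b_uk=f$. Hence $f_u=f$.
\end{proof}

\section{Enlarging fragments of contactomorphisms}\label{s:enlarge}

For $q=(x',y',z')\in\R^m$ and $\mu>0$ let
\[
S_{q,\mu}(x,y,z)=q+(\mu x,\ \mu y,\ \mu^2z+\mu\,y'\cdot x).
\]
This affine map satisfies $S_{q,\mu}^*\as=\mu^2\as$. For $\mu\le1$ its linear part has norm at most $\mu(1+|q|)$. In particular, for $q\in2B$ the map $S_q=S_{q,1/6}$ sends $0$ to $q$ and has linear part of norm at most $\frac12$.

Join the identity to $S_q$ first through the maps $S_{0,\mu}$, $1\ge\mu\ge\frac16$, and then through the maps $S_{tq}$, $0\le t\le1$. During this isotopy $B$ stays inside $\frac52B$. Cutting off the Hamiltonian, we obtain an element $\hat S_q\in G$ which coincides with $S_q$ on $B$.

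\begin{prop}\label{enlarge}
There is an operator $T$ of rate $\frac12$, defined on all small $u\in C^\infty_{2B}$ and taking values in $C^\infty_B$, such that $[f_{Tu}]=[f_u]$.
\end{prop}

\begin{proof}
By compactness there are finitely many maps $S_1,\dots,S_N$ among the $S_q$, $q\in2B$, such that the open sets $V_j=S_j(\inter B)$ cover $2B$. Fix smooth functions $\psi_j$, compactly supported in $V_j$, whose sum is $1$ on $2B$. Put
\[
u_0=0,\qquad u_j=(\psi_1+\dots+\psi_j)u,\qquad g_j=f_{u_{j-1}}^{-1}f_{u_j}.
\]
Then $f_u=g_1\cdots g_N$, and each operator $u\mapsto g_j$ has rate $1$.

If $p\notin\supp\psi_j$, then $Ju_j(p)=Ju_{j-1}(p)$. By \eqref{fu}, the maps $f_{u_j}$ and $f_{u_{j-1}}$ then agree at the point $a_{u_j}(p)$. So $g_j$ is supported in $a_{u_j}(\supp\psi_j)$, and this set lies in $V_j$ for small $u$. It follows that
\[
h_j=S_j^{-1}g_jS_j=\hat S_j^{-1}g_j\hat S_j
\]
is supported in $B$ and that $[h_j]=[g_j]$.

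Let $\Lambda_j$ be the linear part of $S_j$. Since $S_j$ is affine and its conformal factor is constant,
\[
w_{h_j}=\big(\Lambda_j^{-1}(g_j-\id),\ \log\lambda_{g_j}\big)\circ S_j .
\]
Hence $|w_{h_j}|_s\le\|\Lambda_j^{-1}\|\,2^{-s}|w_{g_j}|_s$ for all $s\ge0$, so $g_j\mapsto h_j$ has rate $\frac12$.

Define $Tu=u_{h_1\cdots h_N}$. This function is supported in $B$, and $[f_{Tu}]=[h_1\cdots h_N]=[f_u]$. By Lemma \ref{calculus} and Proposition \ref{chart} the rate of $T$ is $\frac12$.
\end{proof}

\section{Construction of a correcting product of commutators}\label{s:correct}

\begin{prop}\label{correct}
For $v\in C^\infty_{\frac32B}$ and $0\le t\le1$ there is a product $c_t(v)$ of $n+2$ commutators in $G$, supported in $2B$ and depending continuously on $v$, with the following property. For every bounded subset $\mathcal B$ of the Fr\'echet space $C^\infty_{\frac32B}$ and every $s\ge 0$ there is a constant $A$ such that
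\[
\|w_{c_t(v)}-t^2Lv\|_s\le At^3\qquad\text{for all } v\in\mathcal B,\ 0\le t\le1.
\]
\end{prop}

\begin{proof}
By \eqref{ham} and \eqref{bracket},
\[
\{1,K\}=K_z,\qquad \{x_i,K\}=K_{y_i}+x_iK_z,\qquad \{z,K\}=y\cdot K_y+zK_z-K .
\]
Therefore
\[
(n+2)\,v=\{1,(z-x\cdot y)v\}+\sum_{i=1}^n\{x_i,y_iv\}-\{z,v\}.
\]
This identity persists if $1$, $x_i$, $z$ in the first arguments are multiplied by a function from $C^\infty_{2B}$ equal to $1$ near $\frac32B$. Thus
\[
v=\sum_{i=1}^{n+2}\{H_i,K_i\},
\]
where the $H_i\in C^\infty_{2B}$ are fixed and each $K_i$ is the product of $v$ with a fixed polynomial. Let $\phi^t_H$ denote the flow of $X_H$, and set
\[
c_t(v)=\prod_{i=1}^{n+2}\phi_{K_i}^{-t}\,\phi_{H_i}^{-t}\,\phi_{K_i}^{t}\,\phi_{H_i}^{t}.
\]
This depends continuously on $v$.

The usual formula for a commutator of flows shows that the Taylor expansion of $c_t(v)$ at $t=0$ begins with $\id+t^2\sum_i[X_{H_i},X_{K_i}]=\id+t^2X_v$. Hence that of $c_t(v)^*\as$ begins with $(1+t^2v_z)\as$. So the Taylor polynomial of degree two of $t\mapsto w_{c_t(v)}$ is $t^2Lv$.

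Finally, each partial derivative of $(t,p)\mapsto w_{c_t(v)}(p)$ is bounded uniformly for $v\in\mathcal B$ and $0\le t\le1$. For a single flow this follows from Gronwall's inequality applied to the variational equations, together with $\log\lambda_{\phi_H^t}=\int_0^tH_z\circ\phi_H^\tau\,d\tau$. For the product it follows from \eqref{cocycle}. Taylor's formula in $t$ now gives the estimate.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

We use the Schauder--Tychonoff theorem \cite{Ty}: a continuous map of a nonempty compact convex subset of a Fr\'echet space into itself has a fixed point.

\begin{prop}\label{local}
There are $r\ge2$ and $\eps>0$ such that every contactomorphism $g$ supported in $2B$ with $\|w_g\|_r\le\eps^2$ belongs to $[G,G]$.
\end{prop}

\begin{proof}
Let $\sigma\in(0,\frac12]$ and $\eps\in(0,1]$ be parameters, to be chosen below. Let $P$ be convolution with a nonnegative smooth function of integral $1$ supported in $\sigma B$. It maps $C^\infty_B$ into $C^\infty_{\frac32B}$, commutes with $J$, and satisfies
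\begin{equation}\label{moll}
|JPv|_s\le|Jv|_s,\qquad |Jv-JPv|_0\le\sigma|Jv|_1,\qquad |Pv|_s\le C_{s,\sigma}|v|_0 .
\end{equation}
For $u\in C^\infty_{2B}$ we define an operator $\vartheta$ by
\[
v=Tu,\qquad c=c_{\sqrt\eps}\,(Pv/\eps),\qquad h=f_v\,c^{-1}g,\qquad \vartheta(u)=u_h .
\]
Suppose that $\vartheta(u)=u$. Then $f_u=f_vc^{-1}g$. Since $[f_v]=[f_u]$ and $c\in[G,G]$, it follows that $g\in[G,G]$. So it suffices to find a nonempty compact convex set on which $\vartheta$ is defined and continuous, and which it maps into itself.

\smallskip
\emph{Step 1: estimates.} Put
\[
e=w_c-LPv,\qquad N_s=\|Ju\|_{s-1}+\|e\|_s+\|w_g\|_s .
\]
We claim that there are $\delta,K>0$ and nondecreasing functions $C_s$, all \emph{independent of $\sigma$, $\eps$ and $g$}, with the following properties. If $\|Ju\|_1\le\delta$, then $v$ is defined and
\begin{equation}\label{vbound}
\|Jv\|_1\le K\|Ju\|_1 .
\end{equation}
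If moreover $\|e\|_1\le\delta$ and $\|w_g\|_1\le\delta$, then $\vartheta(u)$ is defined, depends continuously on $u$, and
\begin{align}
|J\vartheta(u)|_s&\le K\big(\tfrac34\big)^s|Ju|_s+C_s(N_s)\,N_s\qquad\text{for all }s\ge 0,\label{high}\\
|J\vartheta(u)|_0&\le K\big(\sigma\|Ju\|_1+\|Ju\|_1^2+|e|_0+|w_g|_0\big).\label{low}
\end{align}

Inequality \eqref{vbound} is \eqref{crude} for $T$. For \eqref{high}, consider the operator
\[
(v,v',e,g)\longmapsto u_{f_vc^{-1}g},\qquad\text{where } w_c=Lv'+e,
\]
defined on those small quadruples for which such a contactomorphism $c$ exists. It does not involve $\sigma$ or $\eps$. It has rate $1$ by Lemma \ref{calculus} and Proposition \ref{chart}. Apply \eqref{rate} to it with $\theta=\frac54$ and $v'=Pv$, and use the first inequality of \eqref{moll} to bound the norms of $Jv'$ by those of $Jv$. Then insert \eqref{rate} and \eqref{crude} for $T$ with $\theta=\frac35$. As $\frac54\cdot\frac35=\frac34$, this gives \eqref{high}.

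For \eqref{low}, recall that $|Ju_h|_0\le C|w_h|_0$. By \eqref{cocycle},
\[
|w_h|_0\le|w_g|_0+|w_{f_v}-w_c|_0,\qquad
w_{f_v}-w_c=(w_{f_v}-Lv)+L(v-Pv)-e .
\]
The first term on the right of the last equality is at most $C\|Jv\|_1^2$ by Proposition \ref{chart}(1). The second is at most $C\sigma|Jv|_1$ by \eqref{moll}. Together with \eqref{vbound} this proves \eqref{low}, after increasing $K$. From now on $\delta$, $K$ and $C_s$ are fixed.

It remains to estimate $e$. If $\|Ju\|_1\le\eps\le\delta$, then $|v/\eps|_0\le K$ by \eqref{vbound}. By the last inequality of \eqref{moll}, $Pv/\eps$ then lies in a bounded subset of $C^\infty_{\frac32B}$ which depends only on $\sigma$. Proposition \ref{correct} with $t=\sqrt\eps$ gives
\begin{equation}\label{error}
\|e\|_s\le A_{s,\sigma}\,\eps^{3/2}\qquad\text{for all }s\ge0,
\end{equation}
where the constants $A_{s,\sigma}$ depend only on $s$ and $\sigma$.

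\smallskip
\emph{Step 2: choice of the constants.} We make the following choices, in this order.
\begin{enumerate}
\item Choose $r\ge2$ with $K(\frac34)^r\le\frac12$, and put $\kappa=\dfrac1{6(1+C_r(1))}$.
\item Choose $\eta\in(0,1)$ so that, for any $\eps>0$, the inequalities $|w|_0\le\eta\eps$ and $|w|_r\le\eps$ imply $\|w\|_{r-1}\le\kappa\eps$. This is possible by \eqref{interp}.
\item Choose $\sigma\in(0,\frac12]$ with $K\sigma\le\eta/2$.
\item Choose $0<\eps\le\min(\delta,\kappa)$ so that
\[
A_{r,\sigma}\sqrt\eps\le\kappa\qquad\text{and}\qquad K(2\eps+A_{r,\sigma}\sqrt\eps\,)\le\eta/2 .
\]
\end{enumerate}
Now fix $g$ with $\|w_g\|_r\le\eps^2$, and let
\[
\LL_r=\{u\in C^\infty_{2B}:\ |Ju|_0\le\eta\eps,\ |Ju|_r\le\eps\}.
\]
For $u\in\LL_r$ each of the numbers $\|Ju\|_{r-1}$, $\|e\|_r$, $\|w_g\|_r$ is at most $\kappa\eps$, by (2), \eqref{error} and (4). In particular Step 1 applies, and $N_r\le3\kappa\eps\le1$. From \eqref{high} and \eqref{low} we obtain
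\begin{align*}
|J\vartheta(u)|_r&\le\tfrac12\eps+3\kappa\, C_r(1)\,\eps\le\eps,\\
|J\vartheta(u)|_0&\le K\big(\sigma\eps+2\eps^2+A_{r,\sigma}\eps^{3/2}\big)\le\eta\eps .
\end{align*}
Thus $\vartheta$ maps $\LL_r$ continuously into itself.

\smallskip
\emph{Step 3: higher derivatives.} Let $s>r$. Suppose that a $\vartheta$-invariant set $\LL_{s-1}\subset\LL_r$ has been defined, on which $\|Ju\|_{s-1}$ is bounded. By \eqref{error}, and since $g$ is a fixed smooth map, $N_s$ is bounded on $\LL_{s-1}$ by some number $b_s$. Put
\[
\eps_s=2C_s(b_s)\,b_s,\qquad \LL_s=\{u\in\LL_{s-1}:\ |Ju|_s\le\eps_s\}.
\]
Since $K(\frac34)^s\le\frac12$, inequality \eqref{high} gives $|J\vartheta(u)|_s\le\frac12\eps_s+\frac12\eps_s$ on $\LL_s$. So $\LL_s$ is invariant too.

The invariant set $\LL=\bigcap_{s\ge r}\LL_s$ contains $0$ and is convex, closed and bounded in $C^\infty_{2B}$. It is therefore compact, by the Arzel\`a--Ascoli theorem. Hence $\vartheta$ has a fixed point in $\LL$.
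\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Darboux's theorem \cite[Section 2.5]{Ge}, every point of $M$ is the center of a chart $\varphi$ carrying $\ker\alpha$ to $\ker\as$. After composing with $S_{0,\mu}$ for large $\mu$, we may assume that the image of $\varphi$ contains $3B$. Then $\varphi$ identifies $G$ with a subgroup of $\con$.

Apply Lemma \ref{frag} to the cover of $M$ by the sets $\varphi^{-1}(\inter B)$. Any $f\in\con$ becomes a product of factors each of which, read in one of finitely many such charts, satisfies the hypothesis of Proposition \ref{local}. So each factor is a product of commutators in $\con$, and the same holds for $f$.
\end{proof}

\section{Proof of Corollary \ref{simple}}

We recall the standard argument (cf.\ \cite{E1}, \cite{B2}). Let $\mathcal N$ be a normal subgroup of $\con$ containing some $h\ne\id$. Choose a nonempty open set $U$ with $h(U)\cap U=\emptyset$. For $a,b\in G_U$ the map $ha^{-1}h^{-1}$ is supported in $h(U)$, so it commutes with $a$ and $b$. With $[a,b]=aba^{-1}b^{-1}$, this gives
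\[
[a,b]=[[a,h],b]\in\mathcal N .
\]
Theorem \ref{main}, applied to $U$, shows that $G_U\subset\mathcal N$. Hence $G_{k(U)}=kG_Uk^{-1}\subset\mathcal N$ for every $k\in\con$.

By \eqref{ham}, compactly supported contact vector fields span every tangent space, so the orbits of $\con$ are open. As $M$ is connected, the sets $k(U)$ cover it. Lemma \ref{frag} now gives $\mathcal N=\con$. \qed

\section{Final remarks}

The proof bounds the number of commutators near the identity. In Proposition \ref{enlarge} we have $h_j=g_j[g_j^{-1},\hat S_j^{-1}]$, and a conjugate of a commutator is a commutator. So $f_{Tu}=f_u\gamma$, where $\gamma$ is a product of $N$ commutators. At a fixed point of $\vartheta$ we get $g=c\gamma^{-1}$. Thus every $g$ in Proposition \ref{local} is a product of $N+n+2$ commutators, a number depending only on $n$. Stronger local statements, with smooth dependence of the commutators on $g$, are known for diffeomorphisms \cite{HRT} and for Hamiltonian diffeomorphisms \cite{Ed}. The fixed point theorem gives no information on such dependence.

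The argument also shows that the universal covering group of $\con$ is perfect, which is another result of \cite{Ry}. Indeed, lift a small $f$ supported in $2B$ to the class $\tilde f$ of the isotopy $t\mapsto f_{tu_f}$ in the universal covering group $\tilde G$. Every isotopy $h_t$ consisting of small maps supported in $2B$ represents $\tilde h_1$, as one sees by interpolating linearly between $u_{h_t}$ and $tu_{h_1}$. Hence the equality $f_u=f_vc^{-1}g$ holds for the lifts, provided $\delta$ was taken small enough. Applying the construction of Section \ref{s:enlarge} to $tu$, $0\le t\le 1$, we see that $\tilde f_u$ and $\tilde f_v$ agree modulo $[\tilde G,\tilde G]$. The isotopy $t\mapsto c_{t\sqrt\eps}(Pv/\eps)$ consists of small maps and is a product of commutators of isotopies, so $\tilde c\in[\tilde G,\tilde G]$. Therefore $\tilde g\in[\tilde G,\tilde G]$. Finally, the proof of Lemma \ref{frag} decomposes the homotopy class of any isotopy into classes of isotopies consisting of small maps.

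We made no attempt to keep $r$ small. In particular, we do not recover the results of \cite{Ts} and \cite{Oh} on groups of finite regularity.

\end{document}
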